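# Spectrality of contact order selectors: counterexamples and a criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allais and Arlove attached selectors $c_\pm$ to every orderable contactomorphism group and conjectured that, like their Legendrian selectors, these take spectral values. We disprove the conjecture in every dimension $2n+1\ge3$, both for the contactomorphism group and for its universal cover. The obstruction is a new lower bound for $c_+$ in terms of the shortest contractible Reeb orbit. We also prove a spectrality criterion valid on every orderable closed contact manifold.

## 1. Introduction

Let $(M,\xi)$ be a closed connected cooriented contact manifold. Let $\mathcal G(M)$ be the identity component of its contactomorphism group, and $\widetilde{\mathcal G}(M)$ the universal cover. In either group, write $g\preceq g'$ if a non-negative isotopy leads from $g$ to $g'$. The group is *orderable* if $\preceq$ is a partial order [EP]. For a contact form $\alpha$ with Reeb flow $\phi_t$, put
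$$c_+^\alpha(\psi)=\inf\{t:\psi\preceq\phi_t\},\qquad c_-^\alpha(\psi)=\sup\{t:\phi_t\preceq\psi\}.$$
A *discriminant point* of $g$ is a fixed point at which $g^*\alpha=\alpha$. The spectrum $\mathrm{Spec}^\alpha(\psi)$ is the set of $t$ for which $\phi_{-t}\psi$ has a discriminant point.

### Previous results

Allais and Arlove [AA, Theorem 1.2 and §3.2] proved that on an orderable group the $c^\alpha_\pm$ are finite, monotone, non-degenerate and $C^1$-continuous; see also Nakamura [N]. They vanish at the identity and satisfy
$$c_\pm(\phi_t\psi)=t+c_\pm(\psi),\qquad c_-(\psi)=-c_+(\psi^{-1}),\qquad c_+(\psi\psi')\le c_+(\psi)+c_+(\psi').$$
Their signs are independent of $\alpha$ and invariant under conjugation. We use these facts freely.

The analogous Legendrian selectors are also *spectral* [AA, Theorem 1.1]. For contactomorphisms this is the missing property, and [AA] conjectures that
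$$c_\pm^\alpha(\psi)\in\mathrm{Spec}^\alpha(\psi)\quad\text{for all }\psi.$$
The evidence consists of explicit examples [AA, §1.3]. Spectral selectors have since been constructed by other methods on lens spaces [AAS], on strongly orderable manifolds [Ar], and on manifolds with suitable fillings (see [CKZ] and its references). These constructions do not decide the conjecture, which to my knowledge has remained open.

### New results

Let $n\ge1$, let $p$ be an odd prime, and take weights $q_0=1$ and $q_1,\dots,q_n\in\{1,\dots,p-1\}$. Let $\Gamma=\mathbb Z/p$ act on $E=\mathbb C^{n+1}$ with these weights. Let $L=S^{2n+1}/\Gamma$ carry the standard contact structure.

**Theorem A.** *Suppose $n<q_1<p/2$. Let $O$ be either $\widetilde{\mathcal G}(L)$ or $\mathcal G(L\#S^*T^{n+1})$. Then $O$ is orderable and contains an element $h$ without fixed points such that*
$$c_+^\alpha(h)=c_-^\alpha(h^{-1})=0\quad\text{for every contact form }\alpha.$$
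*In particular, neither selector is spectral for any contact form.*

The smallest example is $S^3/(\mathbb Z/5)$ with weights $(1,2)$.

The obstruction is quantitative. Regard contact Hamiltonians on $L$ as $\Gamma$-invariant functions on $E$ that are homogeneous of degree two, and put $I_l=\pi|z_l|^2$. Let $\mathrm{sys}(\alpha)$ be the least period of a contractible closed Reeb orbit.

**Theorem B.** *Let $\kappa_1,\dots,\kappa_n$ be positive integers with $q_l+\kappa_l\le p$, and put*
$$Q=I_0-\sum_{l\ge1}\kappa_lI_l,\qquad N=1+\sum_{l\ge1}\kappa_l.$$
*There is $T=T(N)$ such that the flow $f_s$ of any Hamiltonian $F\ge\max(Q,0)$ satisfies, in $\widetilde{\mathcal G}(L)$,*
$$c_+^\alpha(f_T)\ge \mathrm{sys}(\alpha)/N\quad\text{for every contact form }\alpha.$$

The following form of spectrality can nevertheless be added to [AA, Theorem 1.2] with no further assumption on the manifold.

**Theorem C.** *There is an integer $k\ge1$, depending only on $\dim M$, with the following property. Let $\psi$ belong to an orderable $\mathcal G(M)$ or $\widetilde{\mathcal G}(M)$. Fix a sign, and put $c=c^\alpha_\pm(\psi)$ and $\chi=\phi_{-c}\psi$, so that $c_\pm^\alpha(\chi)=0$. Then $c\in\mathrm{Spec}^\alpha(\psi)$ if either*

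*(a) the infimum or supremum defining $c$ is attained, or*

*(b) $c_\pm^\alpha(\chi^k)=0$.*

**Corollary.** *On the groups in Theorem A, the partial order is not $C^\infty$-closed.*

Indeed, $\phi_{-\delta}h\preceq\mathrm{id}$ for all $\delta>0$, whereas $h\not\preceq\mathrm{id}$ by Theorem C(a).

These results do not decide whether orderability forces the spectrum to be non-empty.

### Method

We use Givental's homogeneous generating functions [Gi, GKPS], in the cyclic form of Allais [Al]. The use of cyclic symmetry follows work of Chiu, Fraser and Fraser–Sandon–Zhang on non-squeezing; see [FSZ]. The new step is in §3. A non-negative isotopy defines a connection over $\mathbb C$ with non-negative curvature. Pulling it back by polynomials gives a sphere of Hamiltonians, to which a Borsuk–Ulam argument applies.

All cohomology is Čech cohomology with coefficients in $\mathbb F_p$.

## 2. Generating functions

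Give $E$ its Euclidean product and the form $\omega(u,v)=\langle iu,v\rangle$. A Hamiltonian $H$ is smooth away from $0$, and its vector field is $i\nabla H$. Thus $I_l$ rotates $z_l$ with period one, and positive autonomous Hamiltonians generate Reeb flows. The group $\widetilde{\mathcal G}(L)$ acts on $E$ by homogeneous maps, symplectic away from $0$.

We recall some formulas valid on any symplectization. If $K,K'$ generate $g_s,g'_s$, then $K+K'\circ g_s^{-1}$ generates $g_sg_s'$, and $(K'-K)\circ g_s$ generates $g_s^{-1}g'_s$. If $K$ depends on a parameter $\nu$ and $g_0=\mathrm{id}$, the generator $G$ of $\nu\mapsto g_r$ satisfies
$$G\circ g_r=\int_0^r(\partial_\nu K_s)\circ g_s\,ds.\tag{1}$$

Let $\Phi$ be a homogeneous symplectic map with $\Phi-\mathrm{id}$ of Lipschitz constant at most $1/2$. Then $z\mapsto y=(z+\Phi z)/2$ is a bi-Lipschitz homeomorphism of $E$. Define $h_\Phi(y)=\frac12\omega(z,\Phi z)$. Since $\Phi$ preserves the one-form $\omega(z,dz)$, differentiation gives
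$$i\nabla h_\Phi(y)=\Phi z-z,\qquad (\partial_\nu h_\Phi)(y)=G(\Phi z),\tag{2}$$
the latter for a path of such maps generated by $G$. In particular, $\nabla h_\Phi$ is Lipschitz.

Given a Hamiltonian $K_s$, $s\in[0,1]$, take an odd integer $m$ that is large compared with the $C^2$-norms of the $K_s$ on the unit sphere. Let $\Phi_j$ be the flow from time $j/m$ to $(j+1)/m$, and put $h_j=h_{\Phi_j}$. On $E^m$ define
$$\mathcal A_K(z)=\sum_{j\in\mathbb Z/m}\Big[\tfrac12\omega(z^j,z^{j+1})-h_j\Big(\frac{z^j+z^{j+1}}2\Big)\Big].$$
Writing $S(V)$ for the unit sphere of a vector space $V$, set
$$Y(K)=\{z\in S(E^m):\mathcal A_K(z)\le0\}.$$
The group $\Gamma$ acts freely on $Y(K)$. For $|k|<m/2$, the *mode* $(l,k)$ is the complex line of sequences $z^j=e^{2\pi ikj/m}v$ with $v$ on the $l$-th coordinate axis.

**Lemma 1.** *The following hold for large odd $m$.*

1. *If $K\le K'$, then $Y(K)\subset Y(K')$.*
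2. *The critical points of $\mathcal A_K$ are the cyclic sequences with $z^{j+1}=\Phi_jz^j$.*
3. *Let $K^\nu$ be a compact connected family whose time-one maps have no fixed point in $E\setminus0$. Then the $Y(K^\nu)$ are homeomorphic.*
4. *If $K=\sum a_lI_l$, then $Y(K)$ contains, and deformation retracts onto, the unit sphere in the sum of the modes with $k\le a_l$.*

*Proof.* For statement 1, apply (1) and (2) to the linear interpolation between $K$ and $K'$.

For statement 2, put $e_j=-i(z^{j+1}-z^j)-\nabla h_j((z^j+z^{j+1})/2)$. The $z^j$-gradient of $\mathcal A_K$ is $(e_j+e_{j-1})/2$. As $m$ is odd, these all vanish exactly when every $e_j$ does. Now use (2).

For statement 3, Euler's identity and statement 2 show that $0$ is a regular value of each $\mathcal A_{K^\nu}$ on the sphere. Fix $\nu$ and a smooth vector field transverse to its zero set. For nearby parameters, the zero set lies in a flow collar and meets each flow segment exactly once. Sliding along these segments identifies the sublevel sets.

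For statement 4, the modes diagonalize the quadratic form $\mathcal A_K$. Its eigenvalue on $(l,k)$ is
$$\cos^2(\pi k/m)\big(\tan(\pi k/m)-\tan(\pi a_l/m)\big).\qquad\square$$

Let $V_0$ be the sum of the modes with $k\le0$, and let $D=\dim_{\mathbb R}V_0$.

**Definition.** An element $g\in\widetilde{\mathcal G}(L)$, generated by $K$, is *spherical* if it has no fixed point in $E\setminus0$ and $Y(K)$ has the cohomology of $S(V_0)$ for all large odd $m$.

By Lemma 1(3), this does not depend on $K$, and it is preserved along paths without non-zero fixed points. In particular, it is invariant under conjugation.

*The Reeb flow $\phi_t$ is spherical for $0<t<\mathrm{sys}(\alpha)$.* To see this, first decrease $t$ to a very small number. Then deform the Reeb Hamiltonian linearly to $\sum I_l$. No non-zero fixed point occurs, and Lemma 1(4) applies at the end.

## 3. A sphere of Hamiltonians

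Let $P\cong S^{2N-1}$ be the unit sphere in the space of polynomials
$$w(\zeta)=w_1\zeta+\dots+w_N\zeta^N.$$
Let $\Sigma=\mathbb Z/p$ act on $P$, with generator $(\sigma w)(\zeta)=w(e^{2\pi i/p}\zeta)$. Choose $r_0>0$ such that $|w|\le1/2$ on $\{|\zeta|\le r_0\}$ for every $w\in P$. By compactness there is $T=T(N)$ with
$$T\int_0^{r_0}2r\,|w'(re^{2\pi is})|^2\,dr\ge1\quad\text{for all }w\in P\text{ and all }s.\tag{3}$$

**Proposition 2.** *Let $f_s$ be the flow of a Hamiltonian $F\ge0$, and suppose $f_T\preceq g$ in $\widetilde{\mathcal G}(L)$. There is a smooth family of Hamiltonians $K_s^{w,r}$, for $w\in P$, $r\ge r_0$ and $s\in\mathbb R/\mathbb Z$, such that:*

*(a) $K_s^{\sigma w,r}=K^{w,r}_{s+1/p}$;*

*(b) $K_s^{w,r}$ is non-decreasing in $r$, and $K_s^{w,r}\ge F$;*

*(c) for each $w$ and all sufficiently large $r$, $K^{w,r}$ generates a conjugate of $g^{\deg w}$.*

*Proof.* Take a non-negative isotopy $k_\tau$ from $\mathrm{id}$ to $f_T^{-1}g$, stationary near its ends. The path $g_\tau=f_{T\tau}k_\tau$ represents $g$. Its Hamiltonian satisfies $H_\tau\ge TF$, with equality near $\tau=0,1$. Extend $H_\tau$ periodically, so that $g_{\tau+1}=g_\tau g$.

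Choose smooth non-decreasing functions $\beta_1,\beta_2$ on $[0,\infty)$ with $\beta_1(\rho)=\rho^2$ and $\beta_2(\rho)=0$ for $\rho\le1/2$, and $\beta_1=\beta_2=1$ for $\rho\ge1$. In polar coordinates $\rho e^{2\pi i\tau}$, define a smooth Hamiltonian-valued one-form on $\mathbb C$:
$$A=\big(\beta_1(\rho)\,TF+\beta_2(\rho)\,(H_\tau-TF)\big)\,d\tau.$$
Its exterior derivative on $\mathbb C$ is the area form multiplied by a non-negative Hamiltonian.

Fix $w$ and write the pullback of $A$ under $(r,s)\mapsto w(re^{2\pi is})$ as $a\,dr+b\,ds$. Since $w$ is holomorphic, $\partial_rb-\partial_sa\ge0$. Let $r\mapsto U_{r,s}$ be the flow of $a$, with $U_{0,s}=\mathrm{id}$, and set
$$K_s^{w,r}=\int_0^r(\partial_rb-\partial_sa)(r',s)\circ U_{r',s}\,dr'.$$
Property (a) and monotonicity in $r$ are immediate. For $r\le r_0$, the map $U_{r,s}$ belongs to the flow of $F$ and so preserves $F$. Hence $K_s^{w,r_0}$ is $F$ multiplied by the left side of (3). This proves (b).

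At each $(r,s)$, the Hamiltonians $a$ and $b$ are scalar multiples of one Hamiltonian, so they Poisson commute. Therefore $\partial_r(b\circ U)=(\partial_rb)\circ U$. Also $b=0$ at $r=0$. If $G$ generates $s\mapsto U_{r,s}$, formula (1) now gives
$$K^{w,r}_s=(b-G)\circ U_{r,s}.$$
Thus $K^{w,r}$ generates $U_{r,s}^{-1}C_sU_{r,0}$, where $C_s$ is the flow of $b(r,\cdot)$. The loop $s\mapsto U_{r,s}^{-1}U_{r,0}$ contracts as $r\to0$. So $K^{w,r}$ generates a conjugate of $C_1$ in $\widetilde{\mathcal G}(L)$.

For large $r$, the curve $w(re^{2\pi is})$ lies in $\{\rho>1\}$, and its angle satisfies $\tau(1)=\tau(0)+\deg w$. Then $C_s=g_{\tau(s)}g_{\tau(0)}^{-1}$, so $C_1=g_{\tau(0)}\,g^{\deg w}\,g_{\tau(0)}^{-1}$. $\square$

## 4. Proof of Theorem B

Let $Q,N,F$ be as in Theorem B, and let $T$ be as in (3).

**Proposition 3.** *If $f_T\preceq g$, then one of $g,g^2,\dots,g^N$ is not spherical. The same holds with $f_T$ replaced by any conjugate.*

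This implies Theorem B, because $\phi_t,\dots,\phi_{Nt}$ are spherical when $0<Nt<\mathrm{sys}(\alpha)$.

*Proof.* The second assertion follows from the first by conjugation. Suppose $f_T\preceq g$ and all these powers are spherical. Take the family from Proposition 2.

**Step 1: a compact space over $P$.** For each $w$, choose $r\ge r_0$ such that $K^{w,r}$ generates a spherical element. Absence of non-zero fixed points is an open condition, so Lemma 1(3) applies to a small closed ball around $w$, with $r$ fixed. By (a), it also applies to the $\Sigma$-translates of this ball.

By compactness we obtain finitely many $\Sigma$-invariant open sets $O_i$ covering $P$, radii $r_i\ge r_0$, and a single large odd multiple $m$ of $p$, such that $Y(K^{w,r_i})$ has the cohomology of $S(V_0)$ whenever $w\in O_i$. Put
$$r(w)=\min\{r_i:w\in O_i\},\qquad Y_w=Y(K^{w,r(w)}),\qquad \mathcal Y=\{(w,z):z\in Y_w\}.$$
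For $w'$ near $w$ we have $r(w')\le r(w)$, hence $Y_{w'}\subset Y(K^{w',r(w)})$ by (b) and Lemma 1(1). It follows that $\mathcal Y$ is closed in $P\times S(E^m)$.

Let $\Sigma$ act on $E^m$ by $(\sigma z)^j=z^{j+m/p}$, and let $\Gamma$ act trivially on $P$. By (a), $\mathcal Y$ is $\Gamma\times\Sigma$-invariant.

Let $V_1$ be the sum of the modes $(0,k)$ with $k\le1$ and the modes $(l,k)$ with $l\ge1$ and $k\le-\kappa_l$. Since $K^{w,r}\ge0$ and $K^{w,r}\ge Q$, Lemma 1 gives equivariant inclusions
$$P\times S(V_0)\ \subset\ \mathcal Y\ \supset\ P\times S(V_1).\tag{4}$$

**Step 2: the first inclusion is a cohomology isomorphism.** The Borel spectral sequence for the $\Gamma$-action on $Y_w$ has two rows. The generator of $H^{D-1}(Y_w)$ has non-zero transgression, since otherwise $H^*(B\Gamma)$ would inject into the cohomology of the finite-dimensional space $Y_w/\Gamma$. By naturality of transgression, this generator restricts non-trivially to $S(V_0)$.

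So the first inclusion in (4) is a cohomology isomorphism on each fibre over $P$. The spaces are compact, so by the Leray spectral sequence it is a cohomology isomorphism. It is therefore also an isomorphism in $\Gamma\times\Sigma$-equivariant cohomology.

The Euler class $e(V_0)\in H^*(B(\Gamma\times\Sigma))$ vanishes on $S(V_0)$. Hence it vanishes on $\mathcal Y$, and then on $P\times S(V_1)$.

**Step 3: Euler classes.** The ring $H^*(B(\Gamma\times\Sigma))$ is the tensor product of $\mathbb F_p[x,u]$ with an exterior algebra. Here $x$ and $u$ are the Euler classes of the standard characters of $\Gamma$ and $\Sigma$. The mode $(l,k)$ has Euler class $q_lx+ku$, and the space of polynomials has Euler class $N!\,u^N$.

Since $e(V_1)$ is not a zero divisor, the equivariant cohomology of $S(V_1)$ is the quotient by $e(V_1)$. The Gysin sequence of $P\times S(V_1)\to S(V_1)$ and Step 2 then give
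$$e(V_0)\in\big(e(V_1),\,u^N\big)\quad\text{in }\mathbb F_p[x,u].\tag{5}$$
Put $e=e(V_0\cap V_1)$. Up to a non-zero constant, this polynomial is monic in $x$. We have
$$e(V_1)=e\cdot(x+u),\qquad e(V_0)=e\cdot\prod_{l=1}^n\prod_{i=0}^{\kappa_l-1}(q_lx-iu).$$
Divide $e(V_0)$ by $e(V_1)$ in $(\mathbb F_p[u]/u^N)[x]$. The remainder is
$$e\cdot(-u)^{N-1}\prod_{l=1}^n\prod_{i=0}^{\kappa_l-1}(q_l+i).$$
It is non-zero because $1\le q_l+i\le p-1$. This contradicts (5). $\square$

## 5. The counterexample in $\widetilde{\mathcal G}(L)$

Assume $n<q<p/2$, where $q=q_1$. Take $\kappa_1=q+1$ and $\kappa_l=1$ for $l\ge2$. The hypotheses of Theorem B hold, and
$$N=q+n+1\le2q.$$

**Lemma 4.** *Some $\Xi\in\mathcal G(L)$ maps $\{Q\ge0\}\subset L$ into $\{\mathrm{Re}(z_1\bar z_0^{\,q})>0\}$.*

*Proof.* Put $\mathcal I=\sum_{l\ge0}q_lI_l$. Where $z_0\ne0$, write $z_0=|z_0|e^{2\pi i\varphi}$ and
$$v_l=z_le^{-2\pi iq_l\varphi}/\sqrt{\mathcal I},\qquad\varrho_l=\pi|v_l|^2\qquad(l\ge1).$$
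Then $\frac12\omega(z,dz)=\mathcal I\,(d\varphi+\frac12\omega(v,dv))$. This identifies $\{z_0\neq0\}\subset L$ with the prequantization $\mathcal E\times\mathbb R/\frac1p\mathbb Z$ of the ellipsoid $\mathcal E=\{\sum q_l\varrho_l<1\}$. The set $\{Q\ge0\}$ is the preimage of
$$\mathcal E_0=\Big\{\sum(q_l+\kappa_l)\varrho_l\le1\Big\}.$$
Compactly supported Hamiltonian isotopies of $\mathcal E$ lift to contact isotopies and extend by the identity to $L$. So it suffices to move $\mathcal E_0$ into $\{\mathrm{Re}\,v_1>0\}$ by a Hamiltonian isotopy that keeps it inside $\mathcal E$. We move only $v_1$.

Fix $a$ with $q/(2q+1)<a<1/2$, and a small $\eta>0$. Choose a positive smooth probability density $\mu$ on $\mathbb R/\mathbb Z$ with $\mu\le1/a$ everywhere and $\mu\le\eta$ outside $(-\frac14,\frac14)$. Let $\Theta$ be a circle diffeomorphism with $(\Theta^{-1})'=\mu$. The linear isotopy $\Theta_s$ from the identity to $\Theta$ has $\Theta_s'\ge a$.

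In action-angle coordinates on $\mathbb C\setminus0$, the maps
$$(\varrho,\vartheta)\mapsto(\varrho/\Theta'_s(\vartheta),\ \Theta_s(\vartheta))$$
form a Hamiltonian isotopy. Cut off its Hamiltonian so near the origin that the maps are unchanged on $\{\varrho\ge a\eta\}$. During the resulting isotopy, a point of action $\varrho$ has action at most $\max(\varrho/a,\eta)$. The final image of $\{\varrho\le1\}$ lies in $\{\mathrm{Re}>0\}\cup\{\varrho\le\eta\}$. A translation by $\sqrt\eta$ then moves it into $\{\mathrm{Re}>0\}$.

On $\mathcal E_0$, the maximum of $q\varrho_1/a+\sum_{l\ge2}q_l\varrho_l$ is less than one. So for small $\eta$ the whole motion keeps $\mathcal E_0$ inside $\mathcal E$. $\square$

Choose $F\ge\max(Q,0)$ supported so close to $\{Q\ge0\}$ that the compact set $W=\Xi(\mathrm{supp}\,F)\subset L$ lies in $\{\mathrm{Re}(z_1\bar z_0^{\,q})>0\}$. From now on, $f_s$ denotes the flow of $F$ conjugated by $\Xi$. It is supported in $W$.

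Let $\phi_t$ be the Reeb flow generated by $I_0+\epsilon\sum_{l\ge1}I_l$, where $0<\epsilon\le1$. Its systole is one. At time $1/(2q)$, the flow of $I_0$ changes the sign of $z_1\bar z_0^{\,q}$, so it displaces $W$. Hence there is a non-degenerate compact interval $J\subset(0,1/(2q))$ such that, for all small $\epsilon$ and all $t\in J$,
$$\phi_t(W)\cap W=\emptyset\qquad\text{and}\qquad f_T\not\preceq\phi_t.\tag{6}$$
The second statement is Proposition 3, since $Nt<1$.

The next lemma, which uses the displacement trick of Ostrover [O], finishes the proof of Theorem A for $\widetilde{\mathcal G}(L)$.

**Lemma 5.** *Let $O$ be $\mathcal G(M)$ or $\widetilde{\mathcal G}(M)$. Suppose a flow $f_s$ supported in $W$ and a Reeb flow $\phi_t$ satisfy (6) for all $t$ in a non-degenerate interval $J\subset(0,\infty)$. Then the conclusion of Theorem A holds for $O$.*

*Proof.* A non-orderable group contains a positive loop [EP]. Composing any path with a high iterate of this loop makes it positive, so any two elements are related. Thus (6) implies orderability.

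The periods of closed Reeb orbits form a set of measure zero. Choose $t\in J$ that is not a period. Then $f_s(y)\ne\phi_t(y)$ for all $s$ and $y$. For $y\in W$ this follows from displacement, and for $y\notin W$ from $f_s(y)=y$.

Since $c_+(f_0)=0$ and $c_+(f_T)\ge t$, continuity gives $s$ with $c_+(f_s)=t$. The element $h=\phi_{-t}f_s$ has no fixed point and satisfies $c_+(h)=0$. Sign invariance and duality give the assertion for every form and both selectors. $\square$

**Remark.** Since $t\notin\mathrm{Spec}(f_s)$ for all $s$, every continuous spectral selector on $\widetilde{\mathcal G}(L)$ for this form that vanishes at the identity is less than $1/(2q)$ at $f_T$. Yet $c_+(f_T)\ge1/(q+n+1)$. The ratio of these bounds tends to $2$ as $q\to\infty$.

## 6. Proof of Theorem C

View standard contact $\mathbb R^{2n+1}=\mathbb C^n\times\mathbb R$ as the Heisenberg group, with contact dilations $\delta_\nu(v,z)=(\nu v,\nu^2z)$. A *standard ball* is a contact embedded copy of $\{|v|^4+z^2<1\}$. The next lemma is a one-sided version of the commutator trick of [BIP], combined with the dilation argument of [AA, §5].

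**Lemma 6.** *Let $\le$ be a bi-invariant preorder on $\mathcal G(M)$ or $\widetilde{\mathcal G}(M)$ that is implied by $\preceq$. Let $B$ be a finite disjoint union of standard balls. If $\chi\ge\mathrm{id}$ and $\chi(B)\cap B=\emptyset$, then $g\le\chi^3$ for every $g$ generated by a Hamiltonian compactly supported in $B$.*

*Proof.* For every $u$ we have $u\chi^{-1}u^{-1}\le\mathrm{id}$, so
$$\Delta(u):=\chi u\chi^{-1}u^{-1}\le\chi.\tag{7}$$
Elements generated in $B$ commute with elements generated in $\chi(B)$. For $u,v$ generated in $B$ this gives
$$u^{-1}v^{-1}uv=\Delta(u)\,\Delta(v)\,\Delta((uv)^{-1})\le\chi^3.$$
It remains to dominate $g$ by such a commutator, which we do separately in each ball.

Choose a compactly supported contact Hamiltonian $G\ge0$ that is a non-increasing function of $|v|^4+z^2$ and dominates the Hamiltonian of $g$. Let $u_s$ be its flow. For $\nu>1$ close to one, $\delta_\nu$ agrees near $\mathrm{supp}\,G$ with an element $h$ generated in the ball. The flow $hu_sh^{-1}$ has Hamiltonian $\nu^2G\circ\delta_\nu^{-1}\ge\nu^2G$. Taking $s=1/(\nu^2-1)$ gives $hu_sh^{-1}u_s^{-1}\succeq u_1\succeq g$. $\square$

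Replacing $\chi$ by $\chi^{-1}$ if necessary, we need only treat $c_-$. So suppose that $c_-(\chi)=0$ and that $\chi$ has no discriminant point. We show that (a) and (b) both fail.

**Condition (a).** This is a variation of the length-shortening argument of Hofer geometry [U]. Suppose $\chi$ is generated by $H_s\ge0$, with flow $k_s$, and work with homogeneous Hamiltonians on the symplectization. Put $\tilde H_s=H_s\circ k_s$ and $\bar H=\int_0^1\tilde H_s\,ds$.

If $\bar H(X)=0$, then $H_s$ has a minimum at $k_sX$ for every $s$. The trajectory of $X$ is then constant and gives a discriminant point. Hence $\bar H>0$.

Let $e_s$ be the time-$\epsilon$ map of $\int_0^s(\bar H-\tilde H_r)\,dr$. Then $s\mapsto e_s$ is a contractible loop, and $k_se_s$ has Hamiltonian
$$\big((1-\epsilon)\tilde H_s+\epsilon\bar H+O(\epsilon^2)\big)\circ k_s^{-1}.$$
This is positive for small $\epsilon>0$. So $c_-(\chi)>0$, a contradiction.

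**Condition (b).** Define $g\le g'$ by $c_-(g'g^{-1})\ge0$. By the triangle inequality and sign invariance, this is a preorder as in Lemma 6, and $\chi\ge\mathrm{id}$.

Write $\chi^*\alpha=e^\gamma\alpha$, and let $u_s$ be the flow of the contact Hamiltonian $\gamma$. At $s=0$, the path $\Delta(u_s)$ has Hamiltonian
$$G_0=(e^\gamma\gamma)\circ\chi^{-1}-\gamma.$$
At each fixed point of $\chi$ this equals $(e^\gamma-1)\gamma>0$. So the compact set $Z=\{G_0\le0\}$ contains no fixed point.

We claim that $Z$ is covered by sets $B_1,\dots,B_a$ as in Lemma 6, with $a$ depending only on $d=\dim M$. Given a fixed-point-free homeomorphism of a metrizable space of dimension at most $d$, the space is covered by $d+3$ closed sets, each disjoint from its image [AFV]. Apply this to $M\setminus\mathrm{Fix}\,\chi$. A fine triangulation also covers $M$ by $d+1$ sets, each a finite disjoint union of compact subsets of Darboux charts. Thus $Z$ is a union of $(d+3)(d+1)$ displaced compact sets of this last kind.

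Cover each compact piece by very small standard balls, obtained by dilating a fixed lattice-periodic cover of the Heisenberg group. Each ball of that cover meets a bounded number of others, so the balls split into a bounded number of disjoint families. If the balls are small enough, those belonging to different pieces are disjoint, and their union is still displaced. This proves the claim.

Choose $G_i\ge0$ compactly supported in $B_i$ such that $G_0+G_1+\dots+G_a>0$, and let $v^i_s$ be their flows. The path $\Delta(u_s)v_s^1\cdots v_s^a$ is positive for small $s$. By (7) and Lemma 6, its elements are $\le\chi^{3a+1}$. Hence $c_-(\chi^{3a+1})>0$, and we take $k=3a+1$. $\square$

## 7. The counterexample in $\mathcal G(L\#S^*T^{n+1})$

We will transplant a non-negative isotopy of the connected sum to $L$. Its homotopy class is unknown, so we first need a further criterion for sphericity.

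Call $b\in\widetilde{\mathcal G}(L)$ *trivial* on an open cone in $E\setminus0$ if it is the identity there and, at each point $z$ of the cone, the loop $s\mapsto d_zb_s$ in $\mathrm{Sp}(E)$ is contractible. Here $b_s$ is any path representing $b$. By the chain rule, this property is preserved by products, and by conjugation if the cone is moved accordingly.

**Lemma 7.** *Let $\Psi$ be generated by $\sum a_lI_l$, with $0<a_l<1$. There is $\eta>0$ such that $\Psi b$ is spherical whenever $b$ is trivial outside $C=\{|z_0|\le\eta|z|\}$ and moves every ray by an angle at most $\eta$.*

*Proof.* Put $g=\Psi b$. For small $\eta$, the angle between $z$ and $gz$ is bounded below. So there is $c>0$, depending only on $\Psi$, with
$$|z-gz|\ge c\,(|z|+|gz|).$$
In particular, $g$ has no non-zero fixed point.

Take $\eta<\min(c,1)$, and let $\mathbf e=(1,0,\dots,0)$. The cone $C$ is $g$-invariant, so for $z\in C$ the zeroth coordinate of $z-gz$ has modulus at most $(\eta/c)|z-gz|$. Hence $z-gz=\mathbf e$ has no solution in $C$. Outside $C$ we have $g=\Psi$, and there is exactly one solution $z_*$, which lies on the $z_0$-axis.

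Generate $g$ by a Hamiltonian $K$ vanishing near $s=1$, so that $h_{m-1}=0$. For $\nu\in[0,1]$, define $\mathcal A^\nu$ by replacing $h_{m-1}$ in $\mathcal A_K$ with the linear function $\langle-i\nu\mathbf e,\cdot\rangle$. This function generates translation by $\nu\mathbf e$. As in Lemma 1(2), the critical points of $\mathcal A^\nu$ correspond to the solutions of $z-gz=\nu\mathbf e$.

Thus $\mathcal A^1$ has a single critical point, near which it is smooth. Its Hessian there is the discrete action of the linearized path at $z_*$. By triviality of $b$, this path is homotopic with fixed endpoints to the rotation path defining $\Psi$. For large $m$, the quadratic forms along this homotopy are non-degenerate, by the proof of Lemma 1(2), which does not use $\Gamma$-invariance. So the critical point is non-degenerate of index $D$.

By homogeneity, $|\nabla\mathcal A^\nu(z)|\ge c'|z|-c''$ with $c'>0$, uniformly in $\nu$. All bounded gradient trajectories therefore lie in one ball, and their Conley index is independent of $\nu$. For $\nu=1$ its cohomology is $\tilde H^*(S^D)$. For $\nu=0$ it is
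$$H^*\big(\{\mathcal A_K\le0\},\{\mathcal A_K\le0\}\setminus0\big)=\tilde H^{*-1}(Y(K)).$$
So $Y(K)$ has the cohomology of $S^{D-1}$. $\square$

Now let $M=L\#S^*T^{n+1}$. Let $X$ be either $L$ or $S^*\mathbb R^{n+1}\cong J^1S^n$, and let $M_X\to M$ be the cover corresponding to $\pi_1X\subset\pi_1M$. It is a connected sum, along a tree, of one copy of $X$ with copies of the universal covers of the two summands.

**Lemma 8.**

1. *Every compact subset of $M_X$ has a neighbourhood with a contact embedding into $X$. The embedding is the identity on the part lying in $X$ outside the balls used for the sum.*
2. *Every loop $\gamma_s$ in $\mathcal G(M)$ based at the identity has contractible orbits. Its linearization on $\xi$ along an orbit has Maslov index zero, in the trivialization given by any capping disc.*

*Proof.* The universal covers of the summands are $S^{2n+1}$ and $J^1S^n$, the latter replaced by $\mathbb R^3$ when $n=1$. Relatively compact open subsets of these embed in the standard sphere. For $J^1S^n$, rescale towards the zero section and use a neighbourhood of a Legendrian sphere. A compact subset of $M_X$ meets finitely many summands. Hence it has a neighbourhood that embeds in a connected sum of $X$ with finitely many standard spheres. These spheres can be absorbed, one at a time, inside the balls where they are attached. This proves statement 1.

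Orbits of a loop are central in $\pi_1M$. This group is a non-trivial free product, so the orbits are contractible, and $\gamma_s$ lifts to a loop on every cover. By statement 1 with $X=L$, the class $c_1(\xi)$ vanishes on spheres. So the Maslov index $\mu$ is independent of the capping disc, and hence of the orbit.

Take $X=J^1S^n$, with zero section a fibre of $S^*\mathbb R^{n+1}$ that avoids the balls. Apply statement 1 to the trace of this fibre under the lifted loop, together with a disc capping the orbit of one of its points $y$. We obtain a loop of Legendrian embeddings $j_s:S^n\to J^1S^n$ based at the zero section. The cotangent-fibre distribution extends over the disc. Relative to it, the tangent spaces at $j_s(y)$ therefore form a loop of Maslov index $2\mu$.

By Chekanov's theorem [C], a Legendrian isotopy of the zero section has a continuous family of generating functions quadratic at infinity. The Maslov index just described is, up to sign, the change in fibrewise Morse index of the critical point corresponding to $j_s(y)$ [V]. At $s=0$ and $s=1$, the function on the fibre has just one critical point, which is non-degenerate. Its index therefore equals that of the quadratic form at infinity. Hence $\mu=0$. $\square$

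*Proof of Theorem A for $\mathcal G(M)$.* Keep $f_s$, $W$ and $J$ from §5, and let $\theta_s$ be the flow $z\mapsto e^{2\pi is}z$. We make the following choices, in order.

- Fix $y_0\in\{z_0=0\}\subset L$, and $\delta>0$ with $N(\max J+3\delta)<1$ and $\theta_\delta y_0\ne y_0$.
- Choose a standard ball $B$ centred at $y_0$, disjoint from $W$ and displaced by $\theta_\delta$.
- The flow of $I_0$ fixes $y_0$. So we can choose a small $\epsilon$ and closed balls $B_0\subset B_1\subset B$ around $y_0$ with $\phi_s(B_0)\subset B_1$ for $|s|\le1$.

Form the connected sum inside $B_0$, and extend the contact form from $L\setminus B_0$ to $M$. Its Reeb flow $\phi_s^M$ agrees with $\phi_s$ on $L\setminus B_1$ for $|s|\le1$. In particular, $\phi^M_t$ displaces $W$ for $t\in J$. Extend $f_s$ to $M$ by the identity. By Lemma 5, it suffices to show that $f_T\not\preceq\phi^M_t$ in $\mathcal G(M)$ for $t\in J$.

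Suppose a non-negative isotopy $k_s$ joins $\mathrm{id}$ to $f_T^{-1}\phi^M_t$. Together with the reverse of $f_{sT}^{-1}\phi^M_{st}$, it forms a loop in $\mathcal G(M)$. Lift this loop to $M_L$. Apply Lemma 8(1) to the trace of $\overline{L\setminus B_0}$, together with a disc capping the orbit of a point of $L\setminus B_1$. Cut off the lifted Hamiltonian of $k_s$ outside this compact set and transplant it to $L$.

This produces $k'\succeq\mathrm{id}$ in $\widetilde{\mathcal G}(L)$ that agrees with $f_T^{-1}\phi_t$ on $L\setminus B_1$. Put $b=\phi_{-t}f_Tk'$, so that
$$f_T\preceq\phi_t\,b.$$
By Lemma 8(2), $b$ is trivial near the rays over the chosen point. By connectedness it is trivial over all of $L\setminus B_1$.

Choose $u$, generated in $B$, that shrinks $B_1$ into a very small ball around $y_0$, and put $b'=ubu^{-1}$. Since $b$ preserves $B$, the element $b\,b'^{-1}=(bub^{-1})u^{-1}$ is generated in $B$. Lemma 6 gives $b\preceq\theta_{3\delta}b'$. Therefore
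$$f_T\preceq g:=\Psi b',\qquad\text{where }\Psi=\phi_t\theta_{3\delta}.$$

For $1\le j\le N$, all rotation numbers of $\Psi^j$ lie in $(0,1)$, and
$$g^j=\Psi^j\cdot(\Psi^{1-j}b'\Psi^{j-1})\cdots(\Psi^{-1}b'\Psi)\,b'.$$
The unitary map $\Psi$ preserves angles and every cone $\{|z_0|\le\eta|z|\}$. If $u$ shrinks enough, then $b'$ is trivial outside an arbitrarily thin such cone and moves rays arbitrarily little. By Lemma 7, all of $g,\dots,g^N$ are then spherical. This contradicts Proposition 3. $\square$
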